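\documentclass{amsart}
\usepackage{amssymb}
\usepackage{amsthm}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Corollary}[Theorem]{Corollary}
\newtheorem{Observation}[Theorem]{Observation}
\theoremstyle{definition}
\newtheorem{Definition}[Theorem]{Definition}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\eps}{\varepsilon}
\allowdisplaybreaks
\begin{document}
\title{Subgraphs, degrees and faces of random graphs on surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Fix $g\ge0$, and let $S_g(n,m)$ be a uniformly random graph on $\{1,\dots,n\}$ with $m$ edges and genus at most $g$. We strengthen the four main theorems of Dowden, Kang and Spr\"ussel on this model, and answer both of their questions about subgraphs.

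For every function $m(n)$, with high probability $S_g(n,m)$ has no copy of a given non-planar graph. A connected planar graph with cyclomatic number $k\ge2$ appears when $m-n$ passes $n^{1-2/(3k)}$. If $m=n+t$ with $n^{3/5}\ll t\ll n$, then with high probability the maximum degree is $(1+o(1))\max\{\ln n/\ln\ln n,\ 2\ln n/\ln(n/t)\}$, and the largest face has size $\Theta((n/t)^{3/2}+(n/t)\ln n)$.
\end{abstract}
\maketitle

\section{Introduction}

\subsection{Background and motivation}

Let $S_g(n,m)$ be chosen uniformly from the graphs on $[n]=\{1,\dots,n\}$ that have $m$ edges and embed in the orientable surface of genus $g$. Here $g$ is fixed, $m=m(n)\le3n-6+6g$, and $n\to\infty$. An event holds \emph{with high probability} (whp) if its probability tends to $1$.

For $m=\lfloor\mu n\rfloor$ with $\mu\in(1,3)$ fixed, these graphs were counted by Gim\'enez and Noy~\cite{GN} when $g=0$, and by Chapuy, Fusy, Gim\'enez, Mohar and Noy~\cite{CFGMN} in general. For smaller $m$, the component structure was found by Kang and \L uczak~\cite{KL} and by Kang, Mo\ss hammer and Spr\"ussel~\cite{KMS}, whose results reach $m=n+o(n/(\ln n)^{2/3})$.

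Dowden, Kang and Spr\"ussel~\cite{DKS} followed $S_g(n,m)$ through the whole range of $m$, extending work of Dowden~\cite{Dow} on the planar case. Their four main theorems say that whp:
\begin{itemize}
\item no component is isomorphic to a given non-planar graph;
\item every given connected planar graph is a subgraph, if $\liminf m/n>1$;
\item the maximum degree is $O(\ln n)$, and is $\Theta(\ln n)$ if $\liminf m/n>1$;
\item the largest face has size $\Theta(n)$ if $m/n$ stays in a compact subset of $(0,1)$, and $\Theta(\ln n)$ if it stays in a compact subset of $(1,3)$.
\end{itemize}
They asked whether non-planar \emph{subgraphs} are always absent, and when a planar graph with more edges than vertices first appears. They also left open the order of the maximum degree and of the largest face when $m/n\to1$.

Kang and Missethan~\cite{KM} have since shown that the maximum degree of $S_0(n,m)$ is concentrated on two values when $m\le n+n^{1-\delta}$ for a fixed $\delta>0$. These values are $(1+o(1))\ln n/\ln\ln n$ if also $\liminf m/n>0$. The change from order $\ln n/\ln\ln n$ to order $\ln n$ therefore takes place in the range $m-n=n^{1-o(1)}$, which their theorem does not cover.

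\subsection{Main results}

Our first theorem replaces components by subgraphs in \cite[Theorem 1.1]{DKS}. Non-planar subgraphs were excluded in~\cite{DKS} only for $\limsup m/n<1$. For $m=\lfloor\mu n\rfloor$ with fixed $\mu\in(1,3)$, the statement is closely related to the face-width estimates of~\cite{CFGMN}. We need no assumption on $m$:

\begin{Theorem}\label{nonplanar}
Fix $g\ge0$ and a non-planar graph $H$. For every function $m=m(n)\le3n-6+6g$,
\[
\PP[S_g(n,m)\text{ contains a copy of }H]\to0 .
\]
\end{Theorem}

Next we replace the hypothesis $\liminf m/n>1$ of \cite[Theorem 1.2]{DKS} by the true threshold. This was open even for $g=0$, where Dowden \cite[Theorems 68 and 70]{Dow} had ruled out copies of $H$ in some smaller ranges of $m$. The threshold depends only on the cyclomatic number of $H$:

\begin{Theorem}\label{planar}
Fix $g\ge0$ and a connected planar graph $H$ with $k:=e(H)-|H|+1\ge2$. Then
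\[
\PP[S_g(n,m)\text{ contains a copy of }H]\to
\begin{cases}
0&\text{if } m\le n+o\big(n^{1-2/(3k)}\big),\\
1&\text{if } m\ge n+\omega\big(n^{1-2/(3k)}\big).
\end{cases}
\]
\end{Theorem}

For example, $K_4$ appears when $m-n$ is of order $n^{7/9}$.

Our third theorem closes the gap between~\cite{KM} and~\cite{DKS} for the maximum degree $\Delta$, and includes the leading constant:

\begin{Theorem}\label{degree}
Fix $g\ge0$, and let $m=n+t$ with $t=\omega(n^{3/5})$ and $t=o(n)$. Then whp
\[
\Delta(S_g(n,m))=(1+o(1))\max\left\{\frac{\ln n}{\ln\ln n},\ \frac{2\ln n}{\ln(n/t)}\right\}.
\]
\end{Theorem}

Finally, let $F(G)$ be the largest size of a face in any embedding of $G$ in an orientable surface of genus at most $g$. As in~\cite{DKS}, faces need not be discs, and the size of a face is the number of sides of edges that lie on it. In the range of Theorem~\ref{degree}, the paper~\cite{DKS} gives the lower bound $\Omega((n/t)^{3/2})$ for $t=o(n/(\ln n)^{2/3})$, and no upper bound. We determine the order:

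\begin{Theorem}\label{face}
Fix $g\ge0$, and let $m=n+t$ with $t=\omega(n^{3/5})$ and $t=o(n)$. Then whp
\[
F(S_g(n,m))=\Theta\left(\Big(\frac nt\Big)^{3/2}+\frac nt\ln n\right).
\]
\end{Theorem}

In both of the last two theorems, the second term takes over at $t=n/(\ln n)^2$.

\subsection{Techniques and outline of the paper}

Most of the proofs are by double-counting, in the tradition of \cite{MSW,MR,DKS}. In particular, the ideas of splitting a vertex along its cyclic order and of inserting a vertex into a large face come from McDiarmid and Reed~\cite{MR}, and are also used in~\cite{DKS}.

For Theorem~\ref{nonplanar}, we cut the copy of $H$ out of the surface, which lowers the genus at the cost of a factor $O(n)$. Cutting of this kind is used in~\cite{CFGMN}, together with asymptotic enumeration. In place of enumeration, we show directly that putting a handle back gains a factor $\omega(n)$.

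For the other theorems, we use the decomposition into core and kernel, as in \cite{KL,KMS}. Rough estimates for the core are enough, and these hold for all $t=o(n)$ above $n^{3/5}$. Local changes to the kernel then show that one more edge multiplies the number of graphs by $O((n/t)^{3/2})$, and that core degrees have a geometric tail with ratio $O(\sqrt{t/n})$.

Section~\ref{prelim} contains the definitions and key lemmas. The four theorems are proved in Sections~\ref{secnon}--\ref{secface}, and the new key lemmas in Sections~\ref{sectyp} and~\ref{secskel}. Section~\ref{disc} lists what remains open.

\section{Preliminaries}\label{prelim}

\subsection{Notation and definitions}

Graphs are simple, except for kernels. Constants may depend on $g$ and on any fixed graph $H$. We use the theorem of~\cite{BHKY} that the genus of a graph is the sum of the genera of its blocks. To show that a probability tends to $0$, we may pass to a subsequence, and so assume that $m/n$ converges.

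\begin{Definition}
Let $\cS^g(n,m)$ be the set of graphs on $[n]$ with $m$ edges and genus at most $g$. The \emph{weight} of a set $\cG$ of graphs on $[n]$ is $w(\cG)=|\cG|/n!$. We write $a_g(n,m)=w(\cS^g(n,m))$, and $a=a_g$.
\end{Definition}

Weights let us add and remove vertices without keeping track of labels:

\begin{Observation}\label{count}
Consider an operation that removes $i$ vertices, adds an ordered list of $j$ new vertices, and changes some edges. Suppose that it can be applied to each graph in $\cG$ in at least $x$ ways, always giving a graph in $\cG'$. Suppose also that, for each graph in $\cG'$, there are at most $y$ ways to name the new vertices and undo the operation. Then $x\,w(\cG)\le y\,w(\cG')$.
\end{Observation}

Indeed, let the two orders be $n$ and $n'$, and keep the surviving vertices in their relative order. There are $n'!/(n'-j)!$ ways to label the new vertices and $n!/(n-i)!$ ways to label the restored ones, and $n'-j=n-i$. The same argument applies if each way is given a non-negative value, and $x$ and $y$ bound the sums of these values.

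\begin{Definition}
A component is \emph{multicyclic} if it has more edges than vertices. Let $u(G)$ be the number of vertices in the other components of $G$. The \emph{core} of $G$ is obtained from the multicyclic components by repeatedly deleting vertices of degree $1$. Thus a core is a graph of minimum degree at least $2$ in which no component is a cycle. We write $c$ for its order and $\ell$ for its \emph{excess}, the number of edges minus the number of vertices.

The edges of a core split into \emph{threads}: paths or cycles whose end-vertices have degree at least $3$ and whose inner vertices have degree $2$. Replacing each thread by an edge gives the \emph{kernel}, a multigraph with at most $2\ell$ vertices and at most $3\ell$ edges.

The \emph{core degree} of a vertex is its degree in the core, or $0$ if it lies outside the core. Let $X_d$ be the number of vertices of core degree $d$. The \emph{frame} of $G$ consists of the vertex set of the core and all edges outside the core. In the frame, each core vertex is the root of an \emph{attached tree}.
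\end{Definition}

A graph has the same genus as its core. Given the frame of $S_g(n,m)$, the values $c$ and $\ell$ are determined, and the core is uniform among all cores of excess $\ell$ and genus at most $g$ on the given vertex set. Also $\ell\ge m-n$, since the difference is the number of tree components.

\subsection{Key lemmas}

We first collect the published results on $S_g(n,m)$ that we need. A \emph{pendant edge} is an edge with an end of degree $1$.

\begin{Lemma}[\cite{DKS}]\label{old}
Each of the following holds whp in $S_g(n,m)$.
\begin{enumerate}
\item[(i)] If $0<\liminf m/n\le\limsup m/n<3$, there are at least $\alpha n$ pendant edges, for some constant $\alpha>0$.
\item[(ii)] If $\liminf m/n>1$, there are $\Omega(n)$ vertices of degree $3$ whose neighbours form a triangle.
\item[(iii)] If $\liminf m/n\ge1$, there are $o(n)$ components.
\item[(iv)] If $\limsup m/n<1$, there is no copy of a given connected graph with more edges than vertices.
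\item[(v)] If $\liminf m/n>1$, there is a copy of any given connected planar graph.
\end{enumerate}
\end{Lemma}

These are, in order, Lemma 2.13, Lemma 2.11 with $T=K_4$, Lemma 3.1, Theorem 4.2 and Theorem 1.2 of~\cite{DKS}.

\begin{Lemma}[\cite{KMS}, as stated in {\cite[Lemma 2.12]{DKS}}]\label{kms}
Whp the numbers of vertices and of edges in non-multicyclic components of $S_g(n,m)$ are both
\[
\begin{array}{ll}
\Theta(n-m)&\text{if } n^{3/5}\ll n-m\ll n,\\[2pt]
\Theta(n^{3/5})&\text{if } |m-n|=O(n^{3/5}),\\[2pt]
\Theta\big((n/(m-n))^{3/2}\big)&\text{if } n^{3/5}\ll m-n\ll n/(\ln n)^{2/3}.
\end{array}
\]
\end{Lemma}

Three simple comparisons will be used repeatedly:

\begin{Lemma}\label{easy}
Let $j\ge1$ be fixed.
\begin{enumerate}
\item[(i)] If $0<\liminf m/n\le\limsup m/n<3$, then $a(n+j,m+j)=O(a(n,m))$.
\item[(ii)] If $\liminf m/n>1$, then $a(n+j,m+3j)=O(a(n,m))$.
\item[(iii)] For $n\ge9$, we have $\frac n3\,\EE[u(S_g(n,m))]\,a(n,m)\le(m+1)\,a(n,m+1)$.
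\end{enumerate}
\end{Lemma}

\begin{proof}
For (i) and (ii), it is enough to take $j=1$. By Lemma~\ref{old}(i), most graphs in $\cS^g(n+1,m+1)$ have $\Omega(n)$ vertices of degree $1$. Deleting one can be undone in at most $n$ ways, which gives (i). For (ii), delete a vertex given by Lemma~\ref{old}(ii). This is undone by choosing a triangle, and there are $O(n)$ triangles because graphs of bounded genus have bounded degeneracy.

For (iii), at least $u(n-1)/2-u\ge un/3$ non-edges have an end in a non-multicyclic component. Adding one of them does not increase the genus, and can be undone in at most $m+1$ ways.
\end{proof}

We now state the new lemmas. Whenever $m=n+t$ with $t>0$, we put
\[
\eps=\sqrt{t/n},\qquad\text{and we fix }\delta=1/1000 .
\]
Given a constant $K$, call a core \emph{typical} if $c\le K\eps n$ and at least $(3-\delta)\ell$ of its threads have length at least $1/(K\eps)$.

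\begin{Lemma}\label{typical}
There is a constant $K\ge1$ such that the following holds for all large $n$. If
\begin{equation}\label{range}
n^{3/5}\le t\le n/(100K)^2,
\end{equation}
then the core of $S_g(n,n+t)$ is typical with probability at least $1-e^{-t}$.
\end{Lemma}

We fix this $K$. The lengths of the threads sum to $c+\ell$, and $\ell\ge t=\eps^2n$. So, under~\eqref{range}, a typical core satisfies
\begin{equation}\label{cl}
100\le\frac1{K\eps}\le\frac c\ell\le\frac K\eps
\qquad\text{and}\qquad c\ge\frac{\eps n}K .
\end{equation}
In the next two lemmas, $n$ is large, $m=n+t$ satisfies~\eqref{range}, and $C\ge1$ is a constant depending only on $g$.

\begin{Lemma}\label{tail}
For every $d\ge3$, we have $\EE[X_d\,\mathbf 1_{\{\text{the core is typical}\}}]\le n(C\eps)^{d-2}$.
\end{Lemma}

\begin{Lemma}\label{reduce}
Let $1\le j\le2\ln n$, and let $\cG\subseteq\cS^g(n,m)$ be a set of graphs with typical cores. Then there is a set $\cG'\subseteq\cS^g(n,m-j)$ with
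\[
|\cG|\le(C\eps^{-3})^j\,|\cG'|,
\]
such that each graph in $\cG'$ has the same frame as some $G\in\cG$, and has a core whose maximum degree is at most that of the core of $G$.
\end{Lemma}

\begin{Corollary}\label{ratio}
Let $n^{3/5}\le t=o(n)$. Then $a(n,m+j)\le2(C\eps^{-3})^ja(n,m)$ for large $n$ and $1\le j\le2\ln n$. Moreover, $\EE[u(S_g(n,m))]=O(\eps^{-3})$.
\end{Corollary}

\begin{proof}
Apply Lemma~\ref{reduce} to all graphs in $\cS^g(n,m+j)$ with typical cores. By Lemma~\ref{typical}, these are at least half of the class. The second claim follows from the case $j=1$ and Lemma~\ref{easy}(iii).
\end{proof}

Our last key lemma provides many large attached trees:

\begin{Lemma}\label{trees}
Let $n^{3/5}\le t=o(n)$, and fix $\eta\in(0,1/10]$. There is a constant $\gamma>0$ such that whp $S_g(n,n+t)$ has at least $\eps^4n^{1-\eta}$ attached trees of order $s=\lceil\gamma\eps^{-2}\ln n\rceil$.
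\end{Lemma}

Note that $\eps^4n^{1-\eta}\ge n^{1/10}$ here.

\section{Non-planar subgraphs: proof of Theorem~\ref{nonplanar}}\label{secnon}

We may assume that $g\ge1$. By Kuratowski's theorem, we may also assume that $H$ is a subdivision of $K_5$ or $K_{3,3}$. Put $k=e(H)-|H|+1$. By Lemma~\ref{old}(iv), we may assume that $m/n\to\mu\ge1$. We speak of the \emph{sparse case} if $\mu\le5/2$, and of the \emph{dense case} otherwise.

Call a pair $(n',m')$ \emph{reduced} if $0<n'-n=O(1)$ and
\[
m'-m=\begin{cases}(n'-n)-k&\text{in the sparse case},\\ 3(n'-n)-6&\text{in the dense case}.\end{cases}
\]
We begin by removing a handle:

\begin{Lemma}\label{cut}
Let $\cG$ be the set of graphs in $\cS^g(n,m)$ that contain a copy of $H$. Then $w(\cG)\le O(n)\sum a_{g-1}(n',m')$, where the sum is over a bounded number of reduced pairs.
\end{Lemma}

\begin{proof}
Embed $G\in\cG$ in the surface of genus $g$, and let $N$ be a thin closed neighbourhood of a copy of $H$. Then $N$ is a connected orientable surface with boundary, and $\chi(N)=|H|-e(H)$. It has at least one handle, since $H$ is not planar.

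The boundary curves of $N$ follow closed walks in $H$. Each walk has length at least $3$, and their total length is $2e(H)$. Call each passage of one of these walks through a vertex a \emph{corner}. Every other edge of $G$ at a vertex of $H$ leaves $N$ through a corner.

Delete the vertices and edges of $H$. For each corner, place a new vertex on $\partial N$, which inherits the edges leaving through that corner. Now replace $N$ by a connected surface $N'$ with the same oriented boundary and one handle fewer. The resulting closed orientable surface has genus $g-1$. We complete the graph inside $N'$ as follows.

In the sparse case, add one vertex and join it to all $2e(H)$ corner vertices. This can be drawn without crossings, because $N'$ can be cut open into a disc with these vertices on its boundary. We have $n'-n=2e(H)+1-|H|$ and $m'-m=e(H)$, so $(n',m')$ is reduced.

In the dense case, join consecutive corner vertices along $\partial N'$. This creates no multiple edge: consecutive corners belong to the ends of an edge of $H$, and $G$ has no second edge between these ends. Fill $N'$ with a simple triangulation in which the interior vertices induce a connected graph, every boundary vertex has an interior neighbour, and no interior edge joins two boundary vertices. To obtain one, take any simple triangulation of a copy of $N'$ and attach a triangulated collar to each boundary cycle. We fix one such triangulation for each of the boundedly many choices of genus and boundary lengths.

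If it has $i$ interior vertices, then by Euler's formula it has $3i+4e(H)-3\chi(N')$ edges. Since $\chi(N')=|H|-e(H)+2$, we get
\[
n'-n=i+2e(H)-|H|,\qquad m'-m=3i+6e(H)-3|H|-6 .
\]
Again $(n',m')$ is reduced.

In both cases, the new vertices in the interior of $N'$ form a connected set of bounded size, and have bounded degrees. They can therefore be located in $O(n)$ ways. Their other neighbours are the corner vertices, and there are $O(1)$ ways to merge these and restore $H$. Now apply Observation~\ref{count}.
\end{proof}

The handle that we put back will carry a small graph by which it can be recognised.

\begin{Definition}
In the sparse case, fix an edge $xy$ of $H$, and let $J=H-xy$. A \emph{tube} in a graph $G$ is an induced copy of $J$ that is left by exactly two edges, one at $x$ and one at $y$. Its \emph{ends} are the outer end-vertices of these two edges.

In the dense case, let $J$ be the octahedron, with two opposite faces distinguished. A \emph{tube} is an induced copy of $J$ whose leaving edges form two $6$-cycles, one for each distinguished face, alternating between that face and a triangle of $G$ outside the copy. Its \emph{ends} are these two triangles.

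A tube $Q$ comes with an isomorphism from $J$. Its \emph{length} $\lambda(Q)\in[0,\infty]$ is the distance between its ends in $G-V(Q)$.
\end{Definition}

In both cases $J$ is connected and planar. Identifying all vertices of both ends to one vertex gives a non-planar graph: a subdivision of $H$ in the sparse case, and a graph with $7$ vertices and $18$ edges in the dense case. This restricts the number of short tubes:

\begin{Lemma}\label{tubes}
Every graph $G$ of genus at most $g$ satisfies $\sum_Q1/(1+\lambda(Q))=O(1)$, where the sum is over all tubes in $G$.
\end{Lemma}

\begin{proof}
We may ignore tubes of infinite length. Let $R(Q)$ consist of the two ends of $Q$ and a shortest path between them in $G-V(Q)$. Write $Q\to Q'$ if $Q'\ne Q$ and $V(Q')$ meets $V(Q)\cup R(Q)$. Tubes are connected and their vertices have bounded degree, so each vertex lies in $O(1)$ tubes. Hence $Q$ has out-degree $d^+(Q)=O(1+\lambda(Q))$.

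As in the proof of the Caro--Wei bound (see~\cite{AS}), order the tubes at random, and keep each tube that comes after all its out-neighbours. The expected number kept is $\sum_Q1/(1+d^+(Q))$. It is thus enough to show that at most $g$ tubes are ever kept.

Let the kept tubes be $Q_1,\dots,Q_r$, in order. For $i<j$, the set $V(Q_j)$ avoids $V(Q_i)\cup R(Q_i)$. In particular the tubes are disjoint, and no edge joins two of them. So all their ends lie in $G_0=G-\bigcup_iV(Q_i)$.

We claim that both ends of $Q_i$ lie in the same component of $G_0$. The path in $R(Q_i)$ can leave $G_0$ only to visit some $Q_j$ with $j<i$, and it enters and leaves $Q_j$ through the ends of $Q_j$. The claim follows by induction on $i$.

Now contract each component of $G_0$ to a vertex. We obtain a minor of $G$ with $r$ non-planar blocks, so $r\le g$.
\end{proof}

\begin{Lemma}\label{handle}
For each reduced pair $(n',m')$, we have $n\,a_{g-1}(n',m')=o(a_g(n,m))$.
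\end{Lemma}

\begin{proof}
By Lemma~\ref{old}(iii), at least half of the graphs $G'\in\cS^{g-1}(n',m')$ have at most $\kappa$ components, for some $\kappa=\kappa(n)=o(n)$. Take such a graph, and fix a cellular embedding of each component, with genera summing to at most $g-1$.

In the sparse case, a \emph{site} is a vertex. In the dense case, a \emph{site} is a triangle that bounds a face. By Euler's formula, in the dense case there are at least $2m'-4n'-8g\ge n'$ triangular faces, and a triangle bounds at most two of them. So in both cases there are $\nu\ge n'/2$ sites.

Given two sites in one component, add a new tube with these sites as its ends. The tube can be drawn on a cylinder joining the two sites, so the new graph has genus at most $g$. We have added $|H|$ vertices and $|H|+k$ edges in the sparse case, and $6$ vertices and $24$ edges in the dense case. So the new graph lies in $\cS^g(n+j,m+j)$ or $\cS^g(n+j,m+3j)$ respectively, where $j=O(1)$. By Lemma~\ref{easy}, this class has weight $O(a_g(n,m))$.

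Give this construction the value $1/(1+\lambda)$, where $\lambda$ is the distance between the two sites in $G'$. This is also the length of the new tube. The new graph and the tube determine $G'$ and the sites. So, by Lemma~\ref{tubes}, each new graph receives total value $O(1)$. By Observation~\ref{count}, it remains to show that the total value of the constructions from $G'$ is $\omega(n)$.

Represent each site by one of its vertices, and walk around a spanning tree of each component in turn. These walks have total length at most $2n'\le4\nu$. List the sites as $s_1,\dots,s_\nu$, in the order in which their representatives are first visited.

Let $1\le r\le\nu/(4\kappa)$. At least $\nu-r\kappa\ge3\nu/4$ of the pairs $(s_i,s_{i+r})$ lie within one component. Their distances sum to at most $4\nu r$, since each step of a walk lies between at most $r$ such pairs. Hence at least $\nu/2$ of these pairs are at distance at most $16r$. The total value is therefore at least
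\[
\frac\nu2\sum_{r\le\nu/(4\kappa)}\frac1{1+16r}=\omega(n).\qedhere
\]
\end{proof}

Lemmas~\ref{cut} and~\ref{handle} give $w(\cG)=o(a_g(n,m))$, which proves Theorem~\ref{nonplanar}.\qed

\section{Planar subgraphs: proof of Theorem~\ref{planar}}\label{secplanar}

By Lemma~\ref{old}(iv) and (v), we may assume that $m/n\to1$. Put $t=m-n$. We first bound the moments of the degrees:

\begin{Lemma}\label{moments}
If $m/n\to1$ and $p\ge2$ is fixed, then $\EE\sum_x\deg(x)^p=O(n)$ in $S_g(n,m)$.
\end{Lemma}

\begin{proof}
Fix an embedding of each graph. Choose a vertex $x$ and $p$ edges at $x$. These edges cut the cyclic order at $x$ into $p$ intervals, each starting with a chosen edge. For each interval, add a new neighbour of $x$, and move the edges of the interval from $x$ to this neighbour. The result lies in $\cS^g(n+p,m+p)$.

Given the result, naming $x$ and the order of its neighbours determines the original graph, the intervals, and hence the chosen edges. So
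\[
a(n,m)\,\EE\sum_x\binom{\deg(x)}p\le p!\,(n+p)\,a(n+p,m+p),
\]
and Lemma~\ref{easy}(i) completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{planar}]
(i) Suppose that $t\le o(n^{1-2/(3k)})$. This half is a short deduction from Lemma~\ref{kms}. Let $r=n^{3/5}$ if $t\le n^{3/5}$, and $r=(n/t)^{3/2}$ otherwise. Since $k\ge2$, we have $r^k=\omega(n)$. Passing to a subsequence, Lemma~\ref{kms} gives $\EE[u(S_g(n,m-i))]=\Omega(r)$ for $1\le i\le k$. So, by Lemma~\ref{easy}(iii),
\[
a(n,m-k)=O(r^{-k})\,a(n,m).
\]

Let $T$ be a spanning tree of $H$. Given a graph with a copy of $H$, delete the $k$ edges of the copy that lie outside $T$. This is undone by choosing a labelled copy of $T$ in the resulting graph. Building such a copy outwards from one of its vertices of largest degree, we see that there are at most $|H|\sum_x\deg(x)^{|H|-1}$ choices. By Lemma~\ref{moments}, the graphs that contain $H$ therefore have weight $O(n)\,a(n,m-k)=o(a(n,m))$.

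(ii) Suppose that $t=\omega(n^{1-2/(3k)})$. Then $\eps^{-3k}=o(n)$, so we can choose $\rho=\omega(\eps^{-3})$ with $\rho^k=o(n)$. Let $\cG$ be the set of graphs in $\cS^g(n,m)$ with no copy of $H$, at least $\alpha n$ pendant edges, and at most $\rho$ isolated vertices. By Lemma~\ref{old}(i), Corollary~\ref{ratio} and Markov's inequality, it is enough to show that $w(\cG)=o(a(n,m))$.

Delete $k$ pendant edges, in $\Omega(n^k)$ ways, and let $\cG'$ be the set of graphs obtained. Each deleted edge has an end that is now isolated, so the deletion can be undone in at most $((\rho+2k)n)^k$ ways. Hence $w(\cG)=O(\rho^k)\,w(\cG')$.

To a graph in $\cG'$, add a copy of $H$ on new vertices, and join it by one edge to any of the $n$ old vertices. The result lies in $\cS^g(n+|H|,m+|H|)$. To undo this step, we must name a copy of $H$ whose vertices all have degree at most $|H|$. Every copy of $H$ contains a new vertex, so there are $O(1)$ such copies. By Lemma~\ref{easy}(i), we get $n\,w(\cG')=O(a(n,m))$. Thus $w(\cG)=O(\rho^k/n)\,a(n,m)$, as required.
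\end{proof}

\section{Maximum degree: proof of Theorem~\ref{degree}}\label{secdeg}

In this section and the next, $m=n+t$ with $n^{3/5}\ll t\ll n$. Put
\[
L=\min\{\ln\ln n,\ \ln(1/\eps)\},
\]
so that $L\to\infty$. Theorem~\ref{degree} asserts that whp $\Delta=(1+o(1))\ln n/L$. We prove the upper bound in Theorem~\ref{degup} and the lower bound in Theorem~\ref{deglow}. Table~\ref{degtab} places the result among the earlier ones.

\begin{table}[ht]
\centering
\caption{The maximum degree (whp), assuming $\liminf m/n>0$.}\label{degtab}
{\renewcommand{\arraystretch}{1.4}
\begin{tabular}{|c||c|c|}
\hline
Range of $t=m-n$ & $\Delta(S_g(n,m))$ & Reference\\
\hline\hline
$t\le n^{1-\Omega(1)}$, $g=0$ & $(1+o(1))\ln n/\ln\ln n$ & \cite{KM}\\
\hline
$n^{3/5}\ll t\le n/(\ln n)^2$ & $(1+o(1))\ln n/\ln\ln n$ & Theorem~\ref{degree}\\
\hline
$n/(\ln n)^2\le t\ll n$ & $(2+o(1))\ln n/\ln(n/t)$ & Theorem~\ref{degree}\\
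\hline
$t=\Omega(n)$ & $\Theta(\ln n)$ & \cite{DKS}\\
\hline
\end{tabular}}
\end{table}

A \emph{branch} at a vertex $x$ is a tree component of $G-x$ that is joined to $x$ by exactly one edge. Let $b(x)$ be the number of branches at $x$, and let $d(x)$ be the larger of $2$ and the core degree of $x$. Then $\deg(x)\le d(x)+b(x)$.

\begin{Lemma}\label{branches}
For every vertex $x$ and every $p\ge1$, conditionally on the core of $S_g(n,m)$, the probability that $b(x)\ge p+1$ is at most $(p+1)3^p/p!$.
\end{Lemma}

\begin{proof}
Suppose that $b(x)\ge p+1$. Detach the $p$ smallest branches at $x$, and root each of them at the former neighbour of $x$. Let $R$ be the set of vertices outside these branches. It contains a branch at least as large as each detached one, so $|R|\ge n/(p+1)$.

Join each root to a new parent, in such a way that the $p$ new edges form a tree on the $p+1$ parts, directed towards $R$. By the weighted form of Cayley's formula, there are $|R|n^{p-1}\ge n^p/(p+1)$ ways to do this. The core is unchanged, and hence so is the genus. To undo the operation, it is enough to name the set of $p$ new directed edges. There are at most $(2m)^p/p!\le(3n)^p/p!$ choices for this set.
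\end{proof}

\begin{Theorem}\label{degup}
For each fixed $\eta\in(0,1/10)$, whp $\Delta(S_g(n,m))<D:=\lceil(1+3\eta)\ln n/L\rceil$.
\end{Theorem}

\begin{proof}
Put $L'=(1-2\eta)L$ and $p_0=(\ln n)^{1-\eta}$. For $p\ge p_0$ and large $n$, we have $(p+1)3^p/p!\le(6e/p)^p\le e^{-L'p}$. By Lemma~\ref{branches}, it follows that for every $i$,
\[
\PP[b(x)\ge i\mid\text{core}]\le e^{-L'(i-1-p_0)} .
\]
Also $C\eps\le e^{-L'}$ for large $n$. So, by Lemma~\ref{tail}, the expected number of vertices with $d(x)=d$, counted only when the core is typical, is at most $ne^{-L'(d-2)}$. This bound is trivial for $d=2$.

For $d\le D$, multiply the two bounds, with $i=D-d$. For $d>D$, use only the second. The probability that the core is typical and $\Delta\ge D$ is thus at most
\[
(D+2)\,n\,e^{-L'(D-3-p_0)}=n^{1-(1-2\eta)(1+3\eta)+o(1)}\to0 .
\]
Lemma~\ref{typical} completes the proof.
\end{proof}

\begin{Theorem}\label{deglow}
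For each fixed $\eta\in(0,1/10)$, whp $\Delta(S_g(n,m))\ge d:=\lfloor(1-2\eta)\ln n/L\rfloor$.
\end{Theorem}

\begin{proof}
(i) Suppose that $L=\ln\ln n$. Let $\cG$ be the set of graphs in $\cS^g(n,m)$ with $\Delta<d$ and at least $\alpha n$ pendant edges. Choose $d$ pendant edges, in at least $(\alpha n/d)^d$ ways, and a vertex $x$ on none of them, in at least $n-2d$ ways. Delete these edges, and join an end of degree $1$ of each of them to $x$.

Now $x$ is the only vertex of degree at least $d$, and its degree is less than $2d$. So the operation can be undone in at most $4^dn^d$ ways. Hence
\[
\frac{w(\cG)}{a(n,m)}\le\frac{(4d/\alpha)^d}{n-2d}=n^{-2\eta+o(1)},
\]
and we are done by Lemma~\ref{old}(i).

(ii) Suppose that $L=\ln(1/\eps)$. Then $\eps\ge1/\ln n$, and $d=o(\ln n)$. Let $s=n^{o(1)}$ be given by Lemma~\ref{trees}. Let $\cG$ be the set of graphs in $\cS^g(n,m)$ with $\Delta<d$, a typical core, and at least $\eps^4n^{1-\eta}$ attached trees of order $s$. It is enough to show that $w(\cG)=o(a(n,m))$.

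Apply Lemma~\ref{reduce} with $j=d-1$. Every graph in the resulting set $\cG'\subseteq\cS^g(n,m-d+1)$ has all core degrees less than $d$, and has at least $\eps^4n^{1-\eta}$ attached trees of order $s$. Choose one of these trees and $d$ of its vertices, and join a new vertex to these $d$ vertices. For each tree, there are $\binom sd\ge(s/d)^d\ge\eps^{-2d}$ choices.

A tree together with one further vertex is planar, and the chosen tree meets the rest of the graph only at its root. So the result lies in $\cS^g(n+1,m+1)$. The new vertex has core degree $d$, and every other vertex of core degree at least $d$ lies in the chosen tree. The operation can therefore be undone in at most $s+1$ ways. By Lemma~\ref{easy}(i),
\[
\frac{w(\cG)}{a(n,m)}\le\frac{(C\eps^{-3})^{d}\,O(s)}{\eps^{4-2d}\,n^{1-\eta}}
=(C/\eps)^d\,n^{\eta-1+o(1)}=n^{-\eta+o(1)} .\qedhere
\]
\end{proof}

\section{Largest face size: proof of Theorem~\ref{face}}\label{secface}

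We must show that whp $F=\Theta(\eps^{-3}+\eps^{-2}\ln n)$. The first term comes from the non-multicyclic components, and the second from the multicyclic ones. Note that
\begin{equation}\label{dominated}
\eps^{-3}\le\eps^{-2}\sqrt{\ln n}\qquad\text{if }t\ge n/\ln n .
\end{equation}

\begin{Theorem}
Whp $F(S_g(n,m))=\Omega(\eps^{-3}+\eps^{-2}\ln n)$.
\end{Theorem}

\begin{proof}
An attached tree can be drawn inside a single face, so Lemma~\ref{trees} gives $F=\Omega(\eps^{-2}\ln n)$ whp. By~\eqref{dominated}, this is enough if $t\ge n/\ln n$. Otherwise, we also use the argument of~\cite{DKS}: the non-multicyclic components can be drawn with all their edges on one face, and whp they have $\Omega(\eps^{-3})$ edges by Lemma~\ref{kms}.
\end{proof}

\begin{Theorem}
Whp $F(S_g(n,m))=O(\eps^{-3}+\eps^{-2}\ln n)$.
\end{Theorem}

\begin{proof}
Given a face of an embedding of $G$, let $W$ be the set of vertices on it that lie in multicyclic components. The size of the face is at most $2u(G)+2(3|W|+6g)$.

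If $t<n/\ln n$, then whp $u=O(\eps^{-3})$ by Lemma~\ref{kms}. Otherwise, whp $u\le\eps^{-2}\ln n$ by Corollary~\ref{ratio},~\eqref{dominated} and Markov's inequality. It remains to bound $|W|$.

Put $p=\lceil\ln n\rceil$ and $B=2e^2C^2$. Let $\cG$ be the set of graphs in $\cS^g(n,m)$ for which some face of some embedding has $|W|\ge B\eps^{-2}p$. Place a new vertex in such a face, and join it to $p$ vertices of $W$. There are at least $(B\eps^{-2})^p$ ways to do this, and the result lies in $\cS^g(n+1,m+p)$.

The new vertex has core degree $p$. Indeed, take the old core, a path to it from each chosen vertex, and the $p$ new edges. Together they form a graph of minimum degree at least $2$ that lies in the multicyclic components. Hence
\[
w(\cG)\,(B\eps^{-2})^p\le a(n+1,m+p)\,\EE[X_p(S_g(n+1,m+p))].
\]
The value of $\eps$ for the pair $(n+1,m+p)$ is at most twice that for $(n,m)$, and $e^{-t}\le\eps^p$. So, by Lemmas~\ref{typical} and~\ref{tail}, the expectation is $O(n)(2C\eps)^{p-2}$. By Lemma~\ref{easy}(i) and Corollary~\ref{ratio},
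\[
a(n+1,m+p)=O(a(n,m+p-1))=O\big((C\eps^{-3})^{p-1}\big)\,a(n,m).
\]
Combining these bounds gives $w(\cG)/a(n,m)=O(n)(2C^2/B)^p=O(1/n)$.
\end{proof}

\section{Typical cores: proof of Lemmas~\ref{typical} and~\ref{trees}}\label{sectyp}

For Lemma~\ref{typical}, we compare a lower bound on $a(n,n+t)$ with an upper bound on the weight of the graphs whose core is not typical. Both are accurate only up to a factor $e^{O(t)}$. Sharper information on the core is given in~\cite{KMS} for $t=o(n/(\ln n)^{2/3})$.

\begin{proof}[Proof of Lemma~\ref{typical}]
In this proof, the constants in $O(t)$ do not depend on $K$. By~\eqref{range}, we have $\eps\le1/100$ and $\eps^{-3}\le t$.

\emph{Lower bound.} The prism over a $t$-cycle is planar, and has $2t$ vertices, $3t$ edges and $4t$ automorphisms. Let $c=3t\lceil1/\eps\rceil-t\le6\eps n$. The subdivisions of the prism on $[c]$ have weight
\[
\frac1{4t}\binom{c+t-1}{3t-1}\ge\frac{\eps^{-(3t-1)}}{4t}.
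\]
There are $cn^{n-c-1}$ forests on $[n]$ with $c$ given roots, and
\[
\frac{n^{n-c}}{(n-c)!}=\frac{n^n}{n!}\prod_{i<c}\Big(1-\frac in\Big)\ge\frac{e^n}{e\sqrt n}\,e^{-c^2/n}.
\]
Since $c^2/n\le36t$, attaching these forests to the subdivisions gives
\begin{equation}\label{lower}
a(n,n+t)\ge e^n\eps^{-3t}e^{-O(t)} .
\end{equation}

\emph{Upper bound.} The number of unlabelled graphs of genus at most $g$ grows at most exponentially in the order~\cite{McD}. Subdividing each edge of a kernel twice gives a simple graph with at most $8\ell$ vertices. So, for some constant $A$, there are at most $A^\ell$ unlabelled kernels of excess $\ell$ and genus at most $g$. Put
\[
\theta=1-\eps,\qquad z=\theta e^{-\theta},\qquad y=\eps^3/(16A).
\]
At $z$, the exponential generating functions of rooted trees, unrooted trees and connected unicyclic graphs take the values $\theta$, $\theta-\theta^2/2\le1$ and $\sum_{i\ge3}\theta^i/(2i)\le\ln(1/\eps)$.

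Let $\cF$ be a family of cores of genus at most $g$ that is closed under relabelling, and set
\[
\Phi(\cF)=\sum_{\Gamma\in\cF}\frac{\theta^{|\Gamma|}y^{\ell(\Gamma)}}{|\Gamma|!}.
\]
The sum of $z^{|G|}y^{e(G)-|G|}/|G|!$ over all graphs $G$ with core in $\cF$ is at most $e^{1/y}\eps^{-1}\Phi(\cF)$. We have $z^{-n}\le e^{n+\eps^2n}=e^{n+t}$ and $1/y=O(t)$. Keeping only the graphs in $\cS^g(n,n+t)$ and using~\eqref{lower}, we obtain
\begin{equation}\label{phi}
\PP[\text{the core of }S_g(n,n+t)\text{ lies in }\cF]\le e^{O(t)}\,\Phi(\cF).
\end{equation}
Up to isomorphism, a core is determined by its kernel and the lengths of its at most $3\ell$ threads. Each isomorphism class contributes at most $\theta^cy^\ell$ to $\Phi$, and $c$ is at least the number of inner vertices of threads.

First let $\cF$ consist of the cores with $c>K\eps n$. For these, $\theta^c\le(1-\eps/2)^{2c}\le e^{-Kt/2}(1-\eps/2)^c$. Summing over the length of each thread gives
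\[
\Phi(\cF)\le e^{-Kt/2}\sum_{\ell\ge1}(Ay)^\ell(2/\eps)^{3\ell}=e^{-Kt/2}.
\]

Next let $\cF$ consist of the cores with $\ell\ge t$ in which fewer than $(3-\delta)\ell$ threads have length at least $1/(K\eps)$. There are at most $2^{3\ell}$ choices for the set of these threads. Summing over lengths, each of them contributes a factor of at most $1/\eps$, and each other thread a factor of at most $1/(K\eps)$. Since $1/(K\eps)\ge1$, we get
\[
\Phi(\cF)\le\sum_{\ell\ge t}(Ay)^\ell\,2^{3\ell}\eps^{-3\ell}K^{-\delta\ell}\le K^{-\delta t}.
\]
The lemma now follows from~\eqref{phi} by taking $K$ large.
\end{proof}

The next proof uses Corollary~\ref{ratio}. This rests only on Lemmas~\ref{easy},~\ref{typical} and~\ref{reduce}, so there is no circularity.

\begin{proof}[Proof of Lemma~\ref{trees}]
Let $q=n-u$. By Lemma~\ref{typical} and Corollary~\ref{ratio}, whp the core is typical and $q\ge n/2$. Condition on a core and on non-multicyclic components for which this holds. The attached trees then form a uniformly random forest on $q$ vertices with $c$ given roots, and $c/q\le2K\eps$.

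We use the standard description of such a forest (see~\cite{Pit}). Put $\lambda=1-c/q$, and let $Y_1,\dots,Y_c$ be independent with the Borel distribution $\PP[Y=i]=e^{-\lambda i}(\lambda i)^{i-1}/i!$. The orders of the trees are distributed as $Y_1,\dots,Y_c$ conditioned on $\sum_iY_i=q$, and
\[
\PP\Big[\sum_iY_i=q\Big]=\frac cq\cdot\frac{e^{-(q-c)}(q-c)^{q-c}}{(q-c)!}\ge n^{-2}.
\]
Since $\lambda\ge1/2$, we have $\lambda e^{1-\lambda}\ge e^{-(1-\lambda)^2}$. Hence
\[
\PP[Y=s]\ge\frac{(\lambda e^{1-\lambda})^s}{es^{3/2}}\ge\frac{e^{-4K^2\eps^2s}}{es^{3/2}} .
\]
Take $\gamma=\eta/(8K^2)$. By~\eqref{cl}, the number of $i$ with $Y_i=s$ is binomial with mean
\[
\Omega\big(\eps^4n^{1-\eta/2}(\ln n)^{-3/2}\big)\ge2\eps^4n^{1-\eta}.
\]
By Chernoff's bound, it is less than $\eps^4n^{1-\eta}$ with probability at most $\exp(-n^{1/10}/4)$. This remains $o(1)$ after the conditioning.
\end{proof}

\section{Skeletons: proof of Lemmas~\ref{tail} and~\ref{reduce}}\label{secskel}

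Throughout this section, $c$ and $\ell$ are the order and excess of a typical core, so~\eqref{cl} holds. We shall change the kernel while keeping $c$ fixed. The following device keeps track of the lengths of the threads.

\begin{Definition}
A thread is \emph{long} if it has length at least $3$. The \emph{skeleton} of a core is obtained by suppressing all inner vertices of each long thread, except for the first and the last.
\end{Definition}

A skeleton is itself a (simple) core, with the same kernel. If its excess is at most $\ell$, then it has $v\le8\ell$ vertices and $h\le3\ell$ long threads. The cores of order $c$ with a given skeleton are obtained by inserting $c-v$ vertices into the middle edges of its long threads. As $c>8\ell$, only skeletons with $h\ge1$ occur. So the cores on $[c]$ whose skeletons lie in a family closed under relabelling have weight
\begin{equation}\label{skelweight}
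\sum\frac{f(v,h)}{v!},\qquad\text{where } f(v,h)=\binom{c-v+h-1}{h-1},
\end{equation}
and the sum is over the skeletons in the family. For $v\le8\ell$ and $1\le h\le3\ell$, we have
\begin{equation}\label{fratio}
\begin{split}
\frac c{6\ell}&\le\frac{f(v,h+1)}{f(v,h)}=\frac{c-v+h}h\le\frac{2c}h,\\
\frac12&\le\frac{f(v+1,h)}{f(v,h)}=\frac{c-v}{c-v+h-1}\le1 .
\end{split}
\end{equation}
Both operations below change $(v,h)$ by a fixed amount, so we can apply Observation~\ref{count} to each value of $(v,h)$ separately and then sum using~\eqref{skelweight}.

\begin{proof}[Proof of Lemma~\ref{tail}]
Condition on the frame. We show that a uniformly random core of order $c$, excess $\ell$ and genus at most $g$ satisfies
\begin{equation}\label{Xd}
\EE[X_d]\le2\ell\,(144\ell/c)^{d-3}.
\end{equation}
This is enough, since $\ell/c\le K\eps$ and $\ell\le K\eps n$. For $d=3$ the bound is trivial, so let $j=d-3\ge1$.

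Take an embedded skeleton and a vertex $x$ of degree $d$. Replace $x$ by vertices $x_0,\dots,x_j$, and join consecutive ones by new threads of length $3$. Following the cyclic order at $x$, give the first two edges to $x_0$, the next $j-1$ edges to $x_1,\dots,x_{j-1}$ in turn, and the last two edges to $x_j$.

The result is a skeleton of excess $\ell$ and genus at most $g$, in which $x_0,\dots,x_j$ have degree $3$. Its parameters are $(v+3j,h+j)$, and by~\eqref{fratio},
\[
f(v+3j,h+j)\ge\Big(\frac c{48\ell}\Big)^jf(v,h).
\]
To undo the operation, choose $x_0$ and then each new thread in turn, and contract the resulting path. There are at most $2\ell\cdot3^j$ choices. This proves~\eqref{Xd}.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{reduce}]
It is enough to treat the graphs in $\cG$ with one given frame, since different frames give different graphs. Let $D$ be the largest core degree in any of these graphs.

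For $\ell-j\le i\le\ell$, let $\cK_i$ be the set of cores on the given $c$ vertices that have excess $i$, genus at most $g$, maximum degree at most $D$, and at least $3i-\delta\ell$ long threads. The cores of our graphs lie in $\cK_\ell$. We shall prove that
\begin{equation}\label{step}
|\cK_i|=O\big((c/\ell)^3\big)\,|\cK_{i-1}|\qquad(\ell-j<i\le\ell),
\end{equation}
with a constant depending only on $g$. Since $c/\ell\le K/\eps$, the lemma then follows by combining the frame with the cores in $\cK_{\ell-j}$. Note that $i\ge\ell/2$, because $\ell\ge n^{3/5}$.

\emph{Finding short cycles.} Take the skeleton of a core in $\cK_i$, with kernel $M$. Put $b=3i-h\le\delta\ell\le i/500$. Call a vertex of $M$ \emph{bad} if it has degree at least $4$ or is an end of a thread that is not long.

We have $\sum_{x\in V(M)}(\deg(x)-3)=3i-e(M)$, and $e(M)-h$ threads are not long. So the bad vertices have total degree at most
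\[
4(3i-e(M))+6(e(M)-h)\le6b .
\]
Hence at most $24b\le i/20$ edges of $M$ meet a bad vertex or a neighbour of one. Delete these edges. In the remaining multigraph, call an edge \emph{removable} if it lies on a cycle of length at most $12$, where loops and double edges count as cycles.

If we also delete the removable edges, we obtain a graph of girth at least $13$ on $|M|\le2i$ vertices. By Euler's formula, it has at most $\frac{13}{11}(|M|+2g)$ edges, and hence excess at most $\frac4{11}i+3g$. So, for large $n$, the number of removable edges is at least
\[
i-\tfrac1{20}i-\tfrac4{11}i-3g\ge i/2 .
\]

\emph{The operation.} Choose a removable edge $e$, and change $M$ as follows.
\begin{enumerate}
\item[(a)] If the component containing $e$ has just two vertices, delete this component.
\item[(b)] Otherwise, if $e$ is a loop at $x$, delete $x$ and suppress its other neighbour.
\item[(c)] Otherwise, delete $e$ and suppress both its ends.
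\end{enumerate}
All the vertices deleted or suppressed have degree $3$ in $M$, and all threads at them are long. A suppressed vertex carries no loop. In (b) this is because (a) does not apply, and in (c) it is because $e$ lies on a cycle. Also, in (c) the ends of $e$ are not joined by three edges. So the result is again a kernel, with two vertices and three edges fewer.

Represent each merged edge by a thread of length $3$, and leave the other threads as they are. We obtain a skeleton of excess $i-1$ with parameters $(v-8,h-3)$. Neither the genus nor the maximum degree has increased, so all cores of order $c$ with this skeleton lie in $\cK_{i-1}$. Since $h-3\ge\ell$, the bounds~\eqref{fratio} give
\[
f(v-8,h-3)\ge f(v,h-3)\ge\Big(\frac\ell{2c}\Big)^3f(v,h).
\]

\emph{Double-counting.} Case (a) can be undone in $O(1)$ ways. Case (b) is undone by choosing an edge of the new kernel, which gives $O(\ell)$ ways. Case (c) is undone by choosing the edges of the new kernel on which the two ends of $e$ lay. Because $e$ was on a short cycle, these edges either coincide or are linked by a path with at most $12$ vertices, all of degree $3$. So there are again $O(\ell)$ choices. In each case there are $O(1)$ ways to fill in the remaining details of the skeleton.

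Altogether,
\[
\frac i2\Big(\frac\ell{2c}\Big)^3\,|\cK_i|\le O(\ell)\,|\cK_{i-1}|,
\]
which is~\eqref{step}.
\end{proof}

\section{Discussion}\label{disc}

The proof of Theorem~\ref{nonplanar} gains only a slowly growing factor, so it does not identify the order of the smallest non-planar subgraph of $S_g(n,m)$. It would be interesting to know whether this order is a power of $n$ for every $m$ with $\liminf m/n\ge1$ and every $g\ge1$. For Theorem~\ref{planar}, the natural next question is the limiting probability when $m-n$ is a constant multiple of $n^{1-2/(3k)}$.

Theorem~\ref{degree} gives only the first-order term. Kang and Missethan~\cite{KM} showed that $\Delta(S_0(n,\lfloor\mu n\rfloor))$ is not concentrated on any bounded number of values when $\mu\in(1,3)$. We do not know whether their two-point concentration persists for all $m=n+o(n)$.

Finally, Theorem~\ref{face} does not treat $m/n\to3$, or $m/n\to1$ with $m\le n+O(n^{3/5})$. In these ranges we have not improved the one-sided bounds on the largest face given in~\cite{DKS}.

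\end{document}
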